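# A short proof of the tight lower bounds for online labeling

Claude

*Autonomous unpublished manuscript*

**Abstract**

In the *file maintenance problem*, also known as the *online labeling problem*, $n$ keys from $\{1,\ldots,r\}$ arrive one at a time and have to be kept sorted in an array of $m\ge n$ cells. Placing or moving a key costs one unit. Bulánek, Koucký and Saks proved that deterministic algorithms pay $\Omega(n\log^2 n)$ when $m=O(n)$, and $\Omega(n\log^3 n)$ when $m\le n+n^{1-\alpha}$ for a fixed $\alpha>0$. Both bounds are optimal.

We give a short, self-contained proof of their two lower bound theorems, including the dependence on the load $n/m$ and on the range $r$. The adversary is a recursive procedure with a single loop, and the analysis is a double count. Both tight bounds hold as soon as $r\ge 13m$.

## 1 Introduction

**The file maintenance problem**

An algorithm for file maintenance receives $n$ distinct keys from $\{1,\ldots,r\}$, one after another. After each arrival, the keys seen so far must occupy cells of an array of size $m$ in increasing order, with empty cells allowed anywhere. To make room for a new key the algorithm may move old ones, and its cost is the total number of placements and moves. Reading the index of a cell as a label for the key in it gives the online labeling problem.

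For $m=cn$ with $c>1$ fixed, Itai, Konheim and Rodeh [IKR81] achieved total cost $O(n\log^2 n)$. Worst-case versions are due to Willard [Wil92] and Bender et al. [BCD+02]. For $m=n$, cost $O(n\log^3 n)$ is possible [Zha93, BS07]. Bulánek, Koucký and Saks [BKS11, BKS15] showed that no deterministic algorithm does better in either case. This paper gives a simpler proof of their result.

**Our results**

We prove Theorems 1 and 2 of [BKS11] in full, using no outside result. They cover $m\ge 2n$ and $m<2n$ respectively, and both follow from one lemma.

The statements we obtain are somewhat stronger than those of [BKS11]. For $m\ge 2n$ the dependence on $n/m$ is better. For nearly full arrays the range $r$ need only be linear in $m$, rather than polynomial. Our contribution is the proof, and we claim no priority for these refinements. In particular, the bound $\Omega(n\log^2 n/\log(m/n))$ for large $r$ is already reported in [BBC+12, Table 1].

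**Previous lower bounds**

Dietz, Seiferas and Zhang [DSZ05a, Zha93] proved the $\Omega(n\log^2 n)$ bound for *smooth* algorithms, which spread keys evenly whenever they rearrange them. For arrays of polynomial size they stated an $\Omega(n\log n)$ bound [DSZ05b], whose proof was repaired and extended by Babka et al. [BBC+12].

The closest work to ours is that of Bulánek, Koucký and Saks. It contains the only proof of the $\Omega(n\log^2 n)$ bound for general algorithms that we know of. Our statement numbers and detailed comparisons refer to its arXiv version [BKS11].

Their adversary and ours both look at the array before choosing the next key. This is unavoidable, since randomized algorithms beat $\log^2 n$ moves per key against an oblivious adversary [BCF+22, BCF+24].

**Proof technique**

Take $m=2n$ for this overview. The adversary keeps a chain of $d=\Theta(\log n)$ nested segments of the array and loads keys into the innermost one. Each segment is almost as dense as its parent. Densities are bounded above, so most segments of the chain cannot have gained more than an $O(1/d)$ fraction of new keys since they were chosen. Most levels must therefore be replaced often. If a replacement costs a constant fraction of the keys in the segment, then each of $\Omega(d)$ levels costs $\Omega(d)$ per insertion.

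This plan comes from [BKS11], and its accounting goes back to [DSZ05a, Zha93]. We also take four devices from [BKS11]:

- buffers of keys on both sides of the next segment;
- a potential that trades size against density;
- smaller weights for new keys, to cope with a small range;
- phases, to handle nearly full arrays.

The length of the proof in [BKS11] comes mainly from reacting to the algorithm. The algorithm is first made *lazy*, so that each of its responses affects a single segment. After every step the chain is repaired from the highest level that the response disturbed, using a second, auxiliary chain. The history is recorded in a table, for which seven properties are verified. Three changes let us do without all of this.

1. *The next segment is bounded by keys that have not moved.* We call the keys in the buffers *guards*, and recurse between the innermost guards that are still in place. No key can pass an unmoved key. So we know exactly which keys lie between these guards, whatever the algorithm does, and laziness is not needed.

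2. *The chain is never repaired.* A recursive call runs until it has lost its own guards on one side, regardless of what happens to the calls above it. Every call that returns has therefore been paid for. No key guards two calls at once, so these payments add up.

3. *We count young calls.* A call is *young* while the number of keys it has loaded is small compared with its initial weight. A telescoping product shows that at every step half of the active calls are young. A call stays young only briefly, so there must be many calls.

An interval is also treated as paid for once its buffer elements have moved in a recent lower bound of Azar et al. [ABD+26], for a different problem.

## 2 The model and main result

### 2.1 A two player game

We use the game $G^n(m,r)$ of [BKS11], which lasts $n$ steps. In each step the adversary *loads* a key from $\{1,\ldots,r\}$ that it has not loaded before. The algorithm answers with a strictly increasing map from the loaded keys to the cells $[1,m]=\{1,\ldots,m\}$.

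A key is *relocated* in a step if it is new or if its cell changes. The cost is the total number of relocations. We write $\chi^n(m,r)$ for the least cost that an algorithm can guarantee. Every key is placed at least once, so $\chi^n(m,r)\ge n$.

### 2.2 The main theorems

**Theorem 1** *There is a constant $C$ with the following property. Let $n\ge C$, $m\ge 2n$ and $\delta=n/m$.*

1. *If $r\ge n2^{n-1}$ and $m\le n^{1+1/C}$, then $\displaystyle \chi^n(m,r)\ge \frac{n(\ln n)^2}{C\ln(1/\delta)}$.*

2. *If $r\ge 13m$, then $\displaystyle \chi^n(m,r)\ge \frac{\delta\, n(\ln n)^2}{C(\ln(1/\delta))^3}$.*

**Theorem 2** *There is a constant $C$ such that, whenever $C\le n\le m<2n$ and $r\ge 13m$,*

$$\chi^n(m,r)\ge \frac1C\, n(\ln n)^2\ln\frac{m}{\max\{m-n,1\}}.$$

These statements contain the original ones. For $m\ge 2n$, Theorem 1 of [BKS11] asserts the lower bounds

$$\frac{\delta\, n(\ln n)^2}{C_1(\ln(1/\delta))^2}\quad\text{for } r\ge n2^{n-1},\qquad\qquad \frac{\delta^2\, n(\ln n)^2}{C_1(\ln(1/\delta))^2}\quad\text{for } r\ge C_1m .$$

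Both follow from our Theorem 1, because $\delta\le\ln(1/\delta)\le 1/\delta$ for $\delta\le 1/2$. In the excluded case $m>n^{1+1/C}$, the first bound is at most $n$ once $C_1\ge C^2$, and so holds trivially.

For $n<m<2n$ and $\delta=n/m$, Theorem 2 of [BKS11] asserts the bound $\Omega(n(\ln n)^2\ln\frac1{1-\delta})$ when $r\ge(1-\delta)^{-C_2}n$. Taking $C_2=5$ gives $r\ge 32n\ge 13m$, so our Theorem 2 applies.

### 2.3 Partially loaded arrays and the main lemma

A *segment* is a nonempty interval of cells. When the keys carry weights, $w(S)$ denotes the total weight currently stored in segment $S$, and $\rho(S)=w(S)/|S|$ is its *density*.

To *split* $S$, the adversary picks keys $y<y'$ stored in $S$ such that $y'-y\ge2$ and no loaded key lies between them. It then loads $\lfloor (y+y')/2\rfloor$. If $S$ cannot be split, the keys stored in it are consecutive integers.

**Lemma 3** *Consider a position of $G^n(m,r)$ with at least $T$ steps left. Give every loaded key a weight in the real interval $[1,\beta]$, and every other key weight $1$. Let $\rho_0>0$ be the present density of the whole array. Let $\Lambda$ and $\gamma$ satisfy*

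$$\Lambda\ge\ln(\beta/\rho_0),\qquad \Lambda\ge m^{-1/4},\qquad 0<\gamma\le\Lambda,\qquad \gamma\ln m\ge 10^4\Lambda(1+\Lambda).\tag{1}$$

*Call a segment* crowded *if its size is at least $\sqrt m$ and its density is at least $\rho_0e^{-\gamma}$. Assume:*

(S) *After fewer than $T$ splits, however the algorithm responds, every crowded segment can be split.*

*Then the adversary can force the next $T$ steps to cost at least*

$$\frac{T\gamma^2(\ln m)^2}{10^8\,\beta\Lambda^3}-n .$$

Here $\Lambda$ limits how far the logarithm of the density can rise, and $\gamma$ is how far we allow it to fall. Conditions (1) imply $\ln m\ge10^4(1+\Lambda)$ and $\rho_0e^{-\gamma}\ge\beta e^{-2\Lambda}$. Hence every crowded segment $S$ satisfies

$$w(S)\ge e^{-2\Lambda}\sqrt m\ge m^{1/3}.\tag{2}$$

We now derive the theorems. Throughout, $n$ is sufficiently large, $n_0=\lceil n/2\rceil$, and all implied constants are absolute.

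*Proof of Theorem 1, part 1.* Let $T=\lfloor n/2\rfloor$. The adversary first loads the keys $i2^T$ for $1\le i\le n_0$. Take $\beta=1$ and $\Lambda=\gamma=\ln(2/\delta)$.

We have $\rho_0\ge\delta/2$ and $1\le\Lambda\le\ln2+(\ln n)/C$, so (1) holds when $C$ is large. After $j<T$ splits, any two loaded keys differ by at least $2^{T-j}\ge2$. A crowded segment holds at least two keys by (2), so (S) holds.

Lemma 3 and $\chi^n(m,r)\ge n$ now give $2\chi^n(m,r)\ge T(\ln m)^2/(10^8\Lambda)$. This suffices, since $\Lambda\le2\ln(1/\delta)$. $\square$

**Weights for a small range.** The other two proofs share a setup. Let $r\ge13m$ and $B=\lceil12m/n_0\rceil$, and suppose that $B\le\sqrt m$. The adversary first loads the *base keys* $B,2B,\ldots,n_0B$, which are at most $13m$. At any later position, with $s\ge1$ empty cells, put

$$\gamma=s/m,\qquad \beta=1+6s/n_0,\qquad \Lambda=\ln\beta.\tag{3}$$

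Give the base keys weight $\beta$ and all other keys weight $1$. Then $\rho_0=1+5\gamma$ and $\Lambda\ge\ln(1+6\gamma)\ge\gamma$. So the first and third conditions in (1) hold.

Condition (S) holds as well. Suppose that $|S|\ge\sqrt m$ and that $S$ cannot be split. Its keys are consecutive integers, so at most $|S|/B+1\le2|S|/B$ of them are base keys. Therefore

$$\rho(S)\le 1+\frac2B\cdot\frac{6s}{n_0}\le1+\gamma<\rho_0e^{-\gamma}.$$

The last step uses $(1+\gamma)e^\gamma\le1+(2e-1)\gamma$, which holds for $0\le\gamma\le1$ by convexity. Thus $S$ is not crowded.

To use this setup, it remains to check $B\le\sqrt m$ and the second and fourth conditions in (1).

*Proof of Theorem 1, part 2.* If $\delta<(\ln n)^{-2}$, the claimed bound is at most $n$. Otherwise use (3) just after the base keys are loaded, with $T=\lfloor n/2\rfloor$.

Then $\gamma\ge1/2$ and $4\le\beta\le13/\delta$. Hence $1\le\Lambda=O(\ln(1/\delta))=O(\ln\ln n)$, and also $B=O((\ln n)^2)$. The remaining conditions therefore hold. Lemma 3 and $\chi^n(m,r)\ge n$ give $2\chi^n(m,r)=\Omega\big(\delta n(\ln n)^2/(\ln(1/\delta))^3\big)$. $\square$

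*Proof of Theorem 2.* Now $n_0>m/4$, so $B\le48$, $\beta\le25$ and $\gamma\le\Lambda\le24\gamma$. For large $m$, all of (1) thus holds whenever $s\ge m^{3/4}$. If in addition $T\ge s/18$, Lemma 3 forces the next $T$ steps to cost

$$\Omega\big(T(\ln m)^2/\gamma\big)-n=\Omega\big(m(\ln m)^2\big)-n=\Omega\big(n(\ln n)^2\big).\tag{4}$$

Let $L=\log_2(m/\max\{m-n,1\})$, so that $1\le L\le\log_2m$. After loading the base keys, the adversary plays phases $j=1,\ldots,\lceil L/5\rceil$. Phase $j$ begins when $k_j=\lfloor n/2^j\rfloor$ keys remain to be loaded. It lasts $T=\lceil k_j/2\rceil$ steps, and uses Lemma 3 with the weights (3) computed at its start. Keys left after the last phase are loaded arbitrarily.

Since $2^j\le2\cdot2^{L/5}\le n$, we have $k_j\ge n/2^{j+1}\ge m2^{-L/5}/8$. This gives both $k_j\ge m^{4/5}/8\ge m^{3/4}$ and $k_j\ge(m-n)/8$. The number of empty cells at the start of the phase is $s=m-n+k_j$, so $m^{3/4}\le s\le9k_j\le18T$. Thus (4) applies to every phase, and there are at least $L/5$ phases. $\square$

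The rest of the paper proves Lemma 3.

## 3 Preliminaries for the lower bound

Assume the hypotheses of Lemma 3, and set

$$\kappa=\frac{4\Lambda}{\ln m},\qquad d=\left\lfloor\frac{\gamma}{26\kappa}\right\rfloor,\qquad \varepsilon=\frac{48\Lambda}{d}.$$

By (1), $\gamma/(26\kappa)=\gamma\ln m/(104\Lambda)$ lies between $96(1+\Lambda)$ and $\ln m$. Together with $\ln m\ge10^4(1+\Lambda)$ and $\Lambda\ge m^{-1/4}$, this gives

$$\kappa\le\frac1{50},\qquad d\ge\frac{\gamma\ln m}{208\Lambda}\ge48(1+\Lambda),\qquad m^{-1/3}\le\varepsilon\le1.\tag{5}$$

The *potential* of a segment is

$$\phi(S)=\rho(S)\,(|S|/m)^\kappa .$$

Up to a monotone transformation, this is the potential used in [BKS11].

**Lemma 4** *If $\phi(S)\ge\rho_0e^{-\gamma}$, then $S$ is crowded.*

**Proof:** The density condition follows from $\rho(S)\ge\phi(S)$. For the size, $\rho(S)\le\beta$ gives $\beta(|S|/m)^\kappa\ge\phi(S)\ge\beta e^{-2\Lambda}$. Hence $|S|/m\ge e^{-2\Lambda/\kappa}=m^{-1/2}$. $\square$

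**Lemma 5** *Let $D$ have the largest potential among the subsegments of $J$. Then $\rho(D)\ge\rho(J)$. Moreover, every subsegment $K$ of $D$ with $|K|\ge|D|/6$ has $\rho(K)\ge e^{-24\kappa}\rho(D)$.*

**Proof:** The first claim follows from $\phi(D)\ge\phi(J)$ and $|D|\le|J|$.

A subsegment of $D$ of size $a|D|$ has potential at most $\phi(D)$, so its weight is at most $a^{1-\kappa}w(D)$. By the weighted AM-GM inequality, $a^{1-\kappa}\le(1-\kappa)a+\kappa\le a+\kappa$. Apply this to the at most two segments that make up $D\setminus K$, and subtract:

$$w(K)\ge\Big(\frac{|K|}{|D|}-2\kappa\Big)w(D)\ge(1-12\kappa)\frac{|K|}{|D|}\,w(D).$$

Finally, $1-12\kappa\ge e^{-24\kappa}$ because $12\kappa\le1/2$. $\square$

## 4 Construction of the adversary

The following procedure takes a segment $J$ and a *height* $h\ge0$.

**Attack**$(J,h)$

If $h=0$, split $J$, wait for the algorithm's response, and return. Otherwise:

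1. Choose a subsegment $D$ of $J$ of largest potential. Cut $D$ into five consecutive parts, each of size at least $|D|/6$.
2. Appoint the keys now in the second part as *left guards*, and those in the fourth part as *right guards*. A guard is *lost*, and stops being a guard of this call, the first time it is relocated.
3. While at least one left guard and one right guard remain: let $J'$ be the segment strictly between the rightmost left guard and the leftmost right guard, and run **Attack**$(J',h-1)$.
4. Release the remaining guards and return.

The adversary runs **Attack**$([1,m],d)$ over and over, and halts as soon as $T$ steps have been played. The condition in line 3 is tested only between subcalls. A subcall carries on even if its parent has lost all of its guards.

For a call $v$ of positive height, the segment chosen in line 1 is its *window* $D_v$, and $w_v$ is the weight of $D_v$ at the moment the call begins. The *age* of $v$ is the number of keys loaded since it began.

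**Lemma 6** *Suppose that call $v$, at age $x$, starts a subcall on $J'$. At that moment,*

$$\frac{|D_v|}6\le|J'|\le\frac{2|D_v|}3\qquad\text{and}\qquad\rho(J')\ge e^{-24\kappa}\,\frac{w_v+x}{|D_v|}.$$

**Proof:** The segment $J'$ contains the third part of $D_v$ and avoids the first and fifth parts. This gives the size bounds.

Every key loaded during a call lies, in value, between two keys that were stored in the call's input segment when it began. At height $0$ this holds by the definition of a split. At positive height, induction places the key between two keys of a subcall's input segment. It therefore lies between the two guards bounding that segment, and these were in the window from the start.

Let $g<g'$ be the guards of $v$ that bound $J'$. Guards are lost but never gained, so $g$ and $g'$ are at least as far out as the pair used for any earlier subcall of $v$. By the previous paragraph, all $x$ keys loaded during $v$ lie between $g$ and $g'$.

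Neither $g$ nor $g'$ has moved since $v$ began, and the array is sorted. Hence $J'$ now holds exactly the keys it held when $v$ began, together with the $x$ new ones. By Lemma 5 its density was then at least $e^{-24\kappa}w_v/|D_v|$. The new keys add $x/|J'|\ge x/|D_v|$. $\square$

**Lemma 7** *The procedure can always be carried out, and the adversary plays all $T$ steps. Every call $v$ of positive height has $\varepsilon w_v\ge1$ and appoints at least $w_v/(12\beta)$ guards on each side.*

**Proof:** We show, by induction in the order in which calls begin, that a call of height $h$ starts on a segment of potential at least $\rho_0e^{-26\kappa(d-h)}$. For $h=d$ this holds because the density of the whole array never decreases.

Let $v$ be a call of positive height that satisfies the bound. Its window has at least the potential of its input segment. Since $26\kappa d\le\gamma$, Lemma 4 shows that the window is crowded when $v$ begins. So $|D_v|\ge\sqrt m\ge30$, and the cut in line 1 exists. Also $\varepsilon w_v\ge1$, by (2) and (5).

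By Lemma 5, each of the five parts has weight at least $e^{-24\kappa}w_v/6\ge w_v/12$, and thus holds at least $w_v/(12\beta)$ keys. In particular, the loop in line 3 is entered. By Lemma 6, every subcall of $v$ starts with

$$\phi(J')\ge e^{-24\kappa}\,6^{-\kappa}\cdot\frac{w_v}{|D_v|}\Big(\frac{|D_v|}m\Big)^\kappa .$$

This is at least $e^{-26\kappa}$ times the initial potential of $D_v$, which completes the induction.

Calls of height $0$ therefore receive crowded segments, and (S) allows them to be split. Every other call makes at least one subcall. So every call loads a key, and the adversary reaches $T$ steps. $\square$

## 5 The adversary gives a good lower bound

Let $\chi$ be the cost of the $T$ steps. Let $W=\sum_v w_v$, where the sum is over all calls of positive height, including those still running when the adversary halts. We first show that the algorithm pays for $W$, and then that $W$ is large.

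**Lemma 8** $\chi+n\ge W/(12\beta)$.

**Proof:** No key is a guard of two calls at the same time. Indeed, when a call appoints its guards, the only other calls that have guards are its ancestors. Its window lies inside the segment that each ancestor passed to its current subcall. That segment contained no guard of the ancestor when it was passed. It contains none now, since a guard that moves is lost.

It follows that each relocation causes at most one loss, and that at most $n$ guards remain at the end.

A call that returned has lost all of its guards on one side. For a call that is still running, every guard it appointed has either been lost or remains at the end. By Lemma 7, each call $v$ thus accounts for at least $w_v/(12\beta)$ losses or remaining guards. $\square$

Just before each key is loaded, exactly one call of each height $1,\ldots,d$ is active. Such a call $v$ is *young* at this step if its age is less than $\varepsilon w_v$.

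**Lemma 9** *At every step, at least $d/2$ of the active calls are young.*

**Proof:** Fix a step. Write $D_h$, $w_h$ and $x_h$ for the window, initial weight and age of the active call of height $h$, and put

$$\sigma_h=\frac{w_h+x_h}{|D_h|}.$$

Lemma 5 gives $\sigma_d\ge\rho_0$. Lemma 6, applied to the current subcall of height $0$, gives $\sigma_1\le e^{24\kappa}\beta$, since no density exceeds $\beta$.

Let $1\le h<d$. The call of height $h$ began when its parent had age $x_{h+1}-x_h$. By Lemma 5, its window was then at least as dense as its input segment. Lemma 6 therefore gives

$$\frac{w_{h+1}+x_{h+1}-x_h}{|D_{h+1}|}\le e^{24\kappa}\frac{w_h}{|D_h|}\qquad\text{and}\qquad\frac{x_h}{|D_{h+1}|}\le\frac23\cdot\frac{x_h}{|D_h|}.$$

Adding the two inequalities, we get

$$\sigma_{h+1}\le e^{24\kappa}\,\sigma_h\left(1-\frac{x_h}{3(w_h+x_h)}\right).\tag{6}$$

If the call of height $h$ is not young, then $x_h/(w_h+x_h)\ge\varepsilon/(1+\varepsilon)\ge\varepsilon/2$. The last factor in (6) is then at most $e^{-\varepsilon/6}$.

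Suppose that this happens for $z$ of the heights $1,\ldots,d-1$. Chaining (6) over these $d-1$ heights yields

$$\rho_0\le\sigma_d\le\beta\, e^{24\kappa d-z\varepsilon/6}.$$

Hence $z\varepsilon/6\le\ln(\beta/\rho_0)+24\kappa d\le2\Lambda$, which means $z\le d/4$. At least $d-1-d/4\ge d/2$ calls are young. $\square$

*Proof of Lemma 3.* Count the pairs consisting of a step and a call that is young at that step. By Lemma 9 there are at least $Td/2$ of them.

The age of a call starts at $0$ and grows by one in each step. So call $v$ is young in at most $\lceil\varepsilon w_v\rceil\le2\varepsilon w_v$ steps, where we used $\varepsilon w_v\ge1$. Therefore $W\ge Td/(4\varepsilon)$. By Lemma 8 and (5),

$$\chi+n\ \ge\ \frac{Td}{48\beta\varepsilon}\ =\ \frac{Td^2}{2304\,\beta\Lambda}\ \ge\ \frac{T\gamma^2(\ln m)^2}{2304\cdot208^2\,\beta\Lambda^3}\ \ge\ \frac{T\gamma^2(\ln m)^2}{10^8\,\beta\Lambda^3}.\qquad\square$$

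## References

[ABD+26] Y. Azar, S. Bhore, D. Dey, D. Panigrahi, O. Vardi, and I. Zhang. Online and fully-dynamic sorting. arXiv:2611.20473, 2026.

[BBC+12] M. Babka, J. Bulánek, V. Čunát, M. Koucký, and M. Saks. On online labeling with polynomially many labels. In *ESA*, 2012. arXiv:1210.3197.

[BCD+02] M. A. Bender, R. Cole, E. D. Demaine, M. Farach-Colton, and J. Zito. Two simplified algorithms for maintaining order in a list. In *ESA*, pages 152–164, 2002.

[BCF+22] M. A. Bender, A. Conway, M. Farach-Colton, H. Komlós, W. Kuszmaul, and N. Wein. Online list labeling: Breaking the $\log^2 n$ barrier. In *FOCS*, 2022. arXiv:2203.02763.

[BCF+24] M. A. Bender, A. Conway, M. Farach-Colton, H. Komlós, M. Koucký, W. Kuszmaul, and M. Saks. Nearly optimal list labeling. In *FOCS*, pages 2253–2274, 2024.

[BKS11] J. Bulánek, M. Koucký, and M. Saks. Tight lower bounds for online labeling problem. arXiv:1112.5636, 2011.

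[BKS15] J. Bulánek, M. Koucký, and M. Saks. Tight lower bounds for the online labeling problem. *SIAM J. Comput.*, 44(6):1765–1797, 2015. Preliminary version in *STOC*, pages 1185–1198, 2012.

[BS07] R. S. Bird and S. Sadnicki. Minimal on-line labelling. *Inf. Process. Lett.*, 101:41–45, 2007.

[DSZ05a] P. F. Dietz, J. I. Seiferas, and J. Zhang. Lower bounds for smooth list labeling. Manuscript, 2005.

[DSZ05b] P. F. Dietz, J. I. Seiferas, and J. Zhang. A tight lower bound for online monotonic list labeling. *SIAM J. Discrete Math.*, 18:626–637, 2005.

[IKR81] A. Itai, A. G. Konheim, and M. Rodeh. A sparse table implementation of priority queues. In *ICALP*, pages 417–431, 1981.

[Wil92] D. E. Willard. A density control algorithm for doing insertions and deletions in a sequentially ordered file in a good worst-case time. *Inf. Comput.*, 97:150–204, 1992.

[Zha93] J. Zhang. *Density Control and On-Line Labeling Problems*. PhD thesis, University of Rochester, 1993.
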